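\documentclass[11pt]{article}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,titlesec}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\titleformat*{\section}{\Large\scshape\center}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
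\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Fredholm operators on symmetric and mixed-norm\\ coorbit spaces over abelian phase spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulsche and Hagger proved that a uniformly continuous operator on the coorbit space $\Co_p(U)$, $1<p<\infty$, of an abelian phase space is Fredholm if and only if its limit operators are invertible. We extend this criterion to $0<p\le\infty$ and, more generally, to coorbit spaces with a symmetric norm, including those of Lorentz and Orlicz type. We then show that it fails on the modulation space $M^{p,q}(\R^d)$ whenever $p\ne q$, and we determine exactly which moduli of continuity of the operator restore it. Apart from the classical $\ell^p$ case, the proofs also give new results for band-dominated operators on sequence spaces.
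\end{abstract}

\section{Introduction}

Whether an operator on a function space over a group is Fredholm should depend only on how it behaves at infinity. Limit operators turn this expectation into a test: one translates the operator towards infinity, collects the limits and asks whether they are invertible. The problem is to find out on which spaces, and for which operators, the test gives the right answer.

For band-dominated operators on $\ell^p(\Z^n)$ it was long known to work if the inverses are also required to be uniformly bounded \cite{RRS}. Lindner and Seidel \cite{LS} removed this requirement for $1\le p\le\infty$. Their method was carried over to metric spaces \cite{SW,Zhang,HS} and to Fock spaces \cite{FH19}, where the endpoints $p=1,\infty$ are treated in \cite{Fulsche}. For $p=2$ there is also an approach through groupoid $C^*$-algebras \cite{Exel,AZ}. The closest predecessor of the present paper is the work of Fulsche and Hagger \cite{FH}. They consider an abelian phase space $(\Xi,m)$ with its irreducible projective representation $U$, and operators $A$ on $\Co_p(U)$ for which $x\mapsto\alpha_x(A):=U_xAU_x^{-1}$ is norm continuous. Assuming that $1<p<\infty$, that $U$ is integrable and that $m$ is even, they prove
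\begin{equation}\tag{F}\label{F}
A\text{ is Fredholm}\quad\Longleftrightarrow\quad\alpha_x(A)\text{ is invertible for every }x\in\partial\Xi.
\end{equation}
Here $\partial\Xi$ is the boundary of $\Xi$ in the maximal ideal space of $\BUC(\Xi)$.

Coorbit theory provides many spaces besides $\Co_p(U)$, and \eqref{F} makes sense on them too. However, the proofs just mentioned rely either on $C^*$-algebras or on the fact that an $L^p$-norm can be computed from its local pieces. In particular, the proof in \cite{FH} compares the essential norm of $A$ with the norms of its limit operators. This comparison is already false for Lorentz norms (Remark \ref{rem:lorentz}), so a different argument is needed.

We work with the coorbit spaces $\Co_E(U)$ of \emph{admissible} sequence spaces $E$. These are solid, translation invariant quasi-Banach spaces subject to two mild conditions (Definition \ref{def:adm}). We call $E$ \emph{symmetric} if its norm is invariant under permutations. The algebra of operators with norm continuous orbit is denoted by $\Cc_1^E$. When finitely supported sequences are not dense in $E$, its elements are also required to be determined by their matrix; for $E=\ell^\infty$ this means weak$^*$ continuity. Our first result needs neither the integrability of $U$, which turns out to be automatic, nor the evenness of $m$.

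\begin{mainthm}\label{thm:A}
Let $(\Xi,m)$ be an abelian phase space and let $E$ be admissible and symmetric. Then \eqref{F} holds for every $A\in\Cc_1^E$, and hence
\[\spec_{\mathrm{ess}}(A)=\bigcup_{x\in\partial\Xi}\spec(\alpha_x(A)).\]
This applies in particular to $\Co_p(U)$ for all $0<p\le\infty$ and to the Lorentz and Orlicz coorbit spaces.
\end{mainthm}

One would like to drop the symmetry assumption. This is impossible, and for the mixed-norm modulation spaces the answer is as follows.

\begin{mainthm}\label{thm:B}
Let $G$ be a locally compact abelian group and $0<p,q\le\infty$. Then \eqref{F} holds for all operators in the algebra $\Cc_1$ of $M^{p,q}(G)$ if and only if $p=q$, or $G$ is compact, or $G$ is discrete.
\end{mainthm}

What can replace the symmetry of the space is regularity of the operator, and we find the exact amount that is needed. Let $\varpi\colon(0,1]\to(0,1]$ be non-decreasing with $\varpi(t)\ge t$. For $\Xi=\R^{2d}$ we call $A$ \emph{$\varpi$-continuous} if $\|\alpha_x(A)-A\|=O(\varpi(|x|))$ as $x\to0$. Put
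\[\mathcal I(\varpi):=\int_0^{1/2}\frac{\log(1/\varpi(t))}{t\log^2t}\,\mathrm dt.\]

\begin{mainthm}\label{thm:C}
Let $\Xi=\R^{2d}$ with $d\ge1$.
\begin{enumerate}[(a)]
\item If $\mathcal I(\varpi)=\infty$, then \eqref{F} holds for every admissible $E$ and every $\varpi$-continuous $A\in\Cc_1^E$.
\item If $\mathcal I(\varpi)<\infty$ and $p\ne q$, then the algebra $\Cc_1$ of $M^{p,q}(\R^d)$ contains a $\varpi$-continuous operator that is not Fredholm, although its limit operators are invertible with uniformly bounded inverses.
\end{enumerate}
\end{mainthm}

Thus any H\"older condition suffices. So does $\varpi(t)=t^{1/\log\log(1/t)}$ (for small $t$), whereas $\varpi(t)=t^{1/(\log\log(1/t))^{1+\epsilon}}$ does not. We do not obtain a description of all admissible $E$ for which \eqref{F} holds on the whole of $\Cc_1^E$. As a by-product we confirm the conjecture of \cite[Remark 4.6]{FH} that $\Cc_1^p$ consists exactly of the compressions of band-dominated operators on $L^p(\Xi)$.

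The positive results rest on one observation: if $A$ is not Fredholm, then its invertibility already fails near the closure of a single orbit in its hull. This is a version, valid for arbitrary admissible norms, of the passage to quasi-orbits for crossed product $C^*$-algebras \cite{Green}. For $p=2$ that circle of ideas underlies Exel's theorem \cite{Exel}.

Section \ref{sec:coorbit} introduces the coorbit spaces by means of a frame. Sections \ref{sec:bdo} and \ref{sec:limit} translate operators and limit operators to sequence spaces. Section \ref{sec:loc} contains the localization principle. Theorems \ref{thm:A} and \ref{thm:C}(a) are proved in Section \ref{sec:fredholm}, and the counterexamples are constructed in Section \ref{sec:mixed}.

\section{Coorbit spaces}\label{sec:coorbit}

Groups are written additively, and $c$ denotes constants that may change from line to line.

\begin{assumption}
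$(\Xi,m)$ is an abelian phase space. That is, $\Xi$ is a locally compact abelian group, $m\colon\Xi\times\Xi\to S^1$ is a separately continuous $2$-cocycle with $m(0,0)=1$, and $x\mapsto\sigma(x,\cdot):=m(x,\cdot)/m(\cdot,x)$ is a topological isomorphism from $\Xi$ onto $\widehat\Xi$.
\end{assumption}

Let $(\Hc,U)$ be the irreducible, strongly continuous projective unitary representation with $U_xU_y=m(x,y)U_{x+y}$; see \cite{BK}. Then $U_xU_y=\sigma(x,y)U_yU_x$. We write $\perp$ for annihilators with respect to $\sigma$. The following lemma uses only standard structure theory; compare \cite{PSV}.

\begin{lemma}\label{lem:structure}
There is a $\sigma$-orthogonal splitting $\Xi=\R^{2d}\times H$ and a compact open subgroup $K\subseteq H$ with $K^\perp\cap H=K$. Moreover,
\[\Hc=\bigoplus_{y+K\in H/K}U_y\Hc_0,\]
where $\Hc_0$ is a joint eigenspace of the $U_k$, $k\in K$. It can be identified with $L^2(\R^d)$ in such a way that $U_{(t,\xi)}$, $(t,\xi)\in\R^{2d}$, acts as a unimodular multiple of $f\mapsto e^{2\pi i\xi\cdot}f(\cdot-t)$.
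\end{lemma}

\begin{proof}
Write $\Xi=V\times H'$, where $V$ is a vector group and $H'$ has a compact open subgroup $K'$. As $V$ is connected and $\widehat{K'}$ is discrete, $\sigma(V,K')=1$. The radical of $\sigma|_V$ is therefore a vector subspace of the compact group $(V\times K')^\perp$, hence trivial. So $V$ is a symplectic vector space $\R^{2d}$, and $x\mapsto\sigma(x,\cdot)|_V\in\widehat V\cong V$ is a continuous projection onto $V$. Its kernel $H\cong H'$ is orthogonal to $V$, and $\sigma$ induces a self-duality of $H$.

Now take annihilators in $H$. If $K_0\subseteq H$ is a compact open subgroup, then so is $K_1:=K_0\cap K_0^\perp$. It is isotropic, and $K_1^\perp/K_1$ is finite. Let $K\supseteq K_1$ be maximal isotropic. Since $\sigma$ is alternating, $K=K^\perp$.

The $U_k$, $k\in K$, commute with each other and with the non-zero positive compact operator $\int_KU_k(f\otimes f)U_k^*\,\mathrm dk$, where $f\ne0$. Hence they have a non-zero joint eigenspace $\Hc_0$, which is invariant under $U|_V$. For $y\in H$, the eigenvalue on $U_y\Hc_0$ differs from that on $\Hc_0$ by $\sigma(\cdot,y)|_K$. Different cosets $y+K$ thus give orthogonal spaces. If $\Hc'\subseteq\Hc_0$ is closed and invariant under $U|_V$, then $\bigoplus U_y\Hc'$ is invariant under $U$. Irreducibility of $U$ now gives the decomposition of $\Hc$ and the irreducibility of $U|_V$ on $\Hc_0$. The Stone--von Neumann theorem finishes the proof.
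\end{proof}

We discretize along a quasi-lattice, as in \cite{GrS}. Fix $g\in C_c^\infty((-1,1)^d)\subseteq\Hc_0$ with $\sum_{k\in\Z^d}|g(t-k)|^2=2^{-d}$; for $d=0$ this is a unit vector. Fix also a section $j\colon H/K\to H$ with $j(0)=0$, and put
\[\Gamma:=\Z^d\times\Z^d\times H/K,\qquad\lambda(k,n,y):=(k,n/2,j(y)),\qquad g_\gamma:=U_{\lambda(\gamma)}g.\]
With $Z:=[0,1)^d\times[0,\frac12)^d\times K$, the sets $Z_\gamma:=\lambda(\gamma)+Z$ partition $\Xi$.

\begin{proposition}\label{prop:frame}~
\begin{enumerate}[(i)]
\item $(g_\gamma)_{\gamma\in\Gamma}$ is a Parseval frame of $\Hc$.
\item $U_{\lambda(\gamma)}g_\eta=m'(\gamma,\eta)g_{\gamma+\eta}$ with $|m'(\gamma,\eta)|=1$.
\item For compact $Y\subseteq\Xi$, the sequence $\gamma\mapsto\sup_{x\in Y}|\ip{U_xg}{g_\gamma}|$ lies in $\ell^r(\Gamma)$ for all $r>0$.
\end{enumerate}
In particular, $U$ is integrable.
\end{proposition}

\begin{proof}
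For $f\in\Hc_0$, Parseval's identity on a cube of side $2$ gives $\sum_n|\ip f{g_{(k,n,0)}}|^2=2^d\int|f|^2|g(\cdot-k)|^2$. Summing over $k$ and using Lemma \ref{lem:structure} yields (i). Part (ii) holds because $\lambda$ is additive modulo $K$. Finally, $|\ip{U_{(v,y)}g}g|$ vanishes for $y\notin K$. For $y\in K$ it is independent of $y$ and rapidly decreasing in $v\in\R^{2d}$. This gives (iii) and integrability.
\end{proof}

Integrability is assumed in \cite{FH}, and whether it always holds was left open in \cite[Section 2]{FGalke}. We may now use the basic facts of coorbit theory \cite{FG,Christensen,FHa}. Let $\Wc_gf(x):=\ip f{U_xg}$, let $\Hc_1$ be the Banach space of all $f\in\Hc$ with $\Wc_gf\in L^1(\Xi)$, and let $\Hc_\infty$ be its antidual. For a suitably normalized Haar measure,
\begin{equation}\label{eq:repro}
\ip f{g_\gamma}=\|g\|^{-2}\int_\Xi\Wc_gf(x)\ip{U_xg}{g_\gamma}\,\mathrm dx,\qquad f\in\Hc_\infty.
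\end{equation}
Put $Cf:=(\ip f{g_\gamma})_\gamma$ and $Da:=\sum_\gamma a(\gamma)g_\gamma$. By \eqref{eq:repro} and Proposition \ref{prop:frame}, $C\colon\Hc_1\to\ell^1$ and $D\colon\ell^1\to\Hc_1$ are bounded and $DC=I$. By duality the same holds between $\Hc_\infty$ and $\ell^\infty$. Hence $P:=CD$ is a projection.

For a sequence $a$ on a discrete abelian group we write $T_sa:=a(\cdot-s)$ and denote multiplication by $a$ by $M_a$. We abbreviate $M_{\1_L}$ to $\1_L$.

\begin{definition}\label{def:adm}
A quasi-Banach space $E\subseteq\ell^\infty(\Gamma)$ containing $\delta_0$ is \emph{admissible} if the following hold.
\begin{enumerate}[(E1)]
\item $\|\delta_0\|=1$. If $a\in E$, $s\in\Gamma$ and $|b|\le|T_sa|$, then $b\in E$ and $\|b\|\le\|a\|$.
\item $\|a\|=\sup\{\|\1_La\|:L\subseteq\Gamma\text{ finite}\}$ for $a\in E$.
\item There is an $r\in(0,1]$ with $\|(|a|^r+|b|^r)^{1/r}\|^r\le\|a\|^r+\|b\|^r$ for $a,b\in E$.
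\end{enumerate}
It is \emph{symmetric} if permutations of $\Gamma$ preserve the norm of finitely supported sequences. The closure of the finitely supported sequences in $E$ is denoted by $E_0$.
\end{definition}

For Banach spaces, (E3) holds with $r=1$. In general it implies $\|a+b\|^r\le\|a\|^r+\|b\|^r$, so Neumann series converge as usual. The spaces $\ell^p$ for $0<p\le\infty$, $c_0$, the Orlicz spaces and, after equivalent renorming, the Lorentz spaces are admissible and symmetric. The mixed-norm spaces of Section \ref{sec:mixed} are admissible.

We call $B\in\Lc(E)$ a \emph{matrix operator} if $(Ba)(\gamma)=\sum_\eta B_{\gamma\eta}a(\eta)$ for all $a\in E$ and $\gamma\in\Gamma$, where $B_{\gamma\eta}:=(B\delta_\eta)(\gamma)$ and the sum is the limit over finite sets. This is automatic if $E=E_0$. Matrix operators form a closed subspace of $\Lc(E)$, and by (E2) they satisfy
\begin{equation}\label{eq:finite}
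\|B\|=\sup\{\|\1_LB\1_L\|:L\text{ finite}\}.
\end{equation}
The \emph{diagonals} of $B$ are the sequences $b_s(\gamma):=B_{\gamma,\gamma-s}$, and $\|b_s\|_\infty\le\|B\|$. If a matrix satisfies $|B_{\gamma\eta}|\le h(\gamma-\eta)$ with $h\in\ell^r$, we say that it is \emph{dominated} by $h$. In that case $B=\sum_sM_{b_s}T_s$ converges in norm and $\|B\|\le\|h\|_r$.

By Proposition \ref{prop:frame}, the matrices of $CU_xD$, $x\in\Xi$, are dominated by translates of one sequence in $\ell^r$. So $P$ is bounded on $E$, and the $U_x$ are uniformly bounded on the following space.

\begin{definition}
Let $\Co_E(U):=\{f\in\Hc_\infty:Cf\in E\}$, with $\|f\|:=\|Cf\|$. For $A\in\Lc(\Co_E(U))$ put
\[\widetilde A:=CAD,\qquad\widehat A:=\widetilde A+I-P.\]
Then $\Cc_1^E$ is the set of those $A$ for which $\widetilde A$ is a matrix operator and $\|\alpha_x(A)-A\|\to0$ as $x\to0$.
\end{definition}

Since $C$ maps $\Co_E(U)$ isometrically onto $PE$, the norms of $A$ and $\widetilde A$ are equivalent, and $\widehat A$ is similar to $A\oplus I$. For $1\le p\le\infty$, Schur's test applied to \eqref{eq:repro} and to $\Wc_gf(x)=\sum_\gamma\ip f{g_\gamma}\ip{g_\gamma}{U_xg}$ shows that $\|Cf\|_p\asymp\|\Wc_gf\|_p$. Thus $\Co_{\ell^p}(U)=\Co_p(U)$, and for $1<p<\infty$ the algebra $\Cc_1^{\ell^p}$ is the algebra $\Cc_1^p$ of \cite{FH}. For $p<1$ we set $\Co_p(U):=\Co_{\ell^p}(U)$.

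\begin{remark}
For $E=\ell^\infty$ the matrix condition says that $A$ is weak$^*$ continuous. It is needed because limit operators are computed from the matrix. Indeed, let $\omega$ be a free ultrafilter on $\Z$ along which every character tends to $1$. The operator $a\mapsto a-\lim_{k\to\omega}a(\cdot+k)$ on $\ell^\infty(\Z)$ commutes with all translations and modulations and has the same matrix as $I$, but it annihilates every character.
\end{remark}

\section{Band-dominated operators}\label{sec:bdo}

In all statements that involve only sequence spaces, $\Gamma$ may be any discrete abelian group. The space $E$ is always admissible.

\begin{definition}
A \emph{band operator} is a finite sum $\sum_sM_{b_s}T_s$ with $b_s\in\ell^\infty(\Gamma)$. The norm closure of the algebra of band operators in $\Lc(E)$ is denoted by $\BDO(E)$.
\end{definition}

For $\chi\in\widehat\Gamma$ let $\tau_\chi(B):=M_\chi BM_{\overline\chi}$. For a finite non-empty set $Q\subseteq\Gamma$ put
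\[\psi_Q(\gamma):=\frac{|Q\cap(Q+\gamma)|}{|Q|},\qquad\mathrm d\mu_Q(\chi):=\frac1{|Q|}\Big|\sum_{q\in Q}\chi(q)\Big|^2\mathrm d\chi.\]
Then $\mu_Q$ is a probability measure with $\int\chi(\gamma)\,\mathrm d\mu_Q=\psi_Q(\gamma)$. The \emph{Fej\'er mean} $\Phi_Q(B)$ is the band operator with diagonals $\psi_Q(s)b_s$.

Fix a F{\o}lner net $(Q_i)$ and write $\psi_i:=\psi_{Q_i}$. Then $\psi_i\to1$ pointwise, so $\mu_{Q_i}$ tends weak$^*$ to the point mass at the trivial character. Also $\|\psi_i-T_s\psi_i\|_\infty\to0$ for every $s$, and therefore
\begin{equation}\label{eq:comm}
\sup_{\gamma\in\Gamma}\big\|[T_{-\gamma}BT_\gamma,M_{\psi_i}]\big\|\to0,\qquad B\in\BDO(E).
\end{equation}

On Banach spaces, Fej\'er means are Bochner integrals; compare \cite[Theorem 2.1.6]{RRS}. For $r<1$ we use instead Kalton's extension of Krivine's inequality \cite[Theorems 2.2 and 3.3]{Kalton}. It states that if a quasi-Banach lattice $E$ is $r$-convex for some $r>0$, as in (E3), then there is a constant $c$ with
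\begin{equation}\label{eq:kalton}
\Big\|\Big(\sum_k|Ba_k|^2\Big)^{1/2}\Big\|\le c\|B\|\,\Big\|\Big(\sum_k|a_k|^2\Big)^{1/2}\Big\|
\end{equation}
for all $B\in\Lc(E)$ and all finite families $(a_k)$ in $E$.

\begin{lemma}\label{lem:fejer}
Let $B$ be a matrix operator such that $\chi\mapsto\tau_\chi(B)$ is norm continuous. With $\theta:=r/(2-r)$ and a constant $c$ depending only on $E$,
\[\|B-\Phi_Q(B)\|\le c\|B\|^{1-\theta}\Big(\int\|\tau_\chi(B)-B\|^r\,\mathrm d\mu_Q(\chi)\Big)^{\theta/r}.\]
\end{lemma}

\begin{proof}
Let $L$ be finite and let $a$ be finitely supported with $\|a\|\le1$. Put $u_\chi:=\1_L(\tau_\chi(B)-B)a$ and $v_s:=(\int|u_\chi|^s\,\mathrm d\mu_Q)^{1/s}$. Then $|\1_L(\Phi_Q(B)-B)a|\le v_1$. Approximating the integrals by finite sums, we obtain from (E3) and \eqref{eq:kalton} that
\[\|v_r\|^r\le\int\|\tau_\chi(B)-B\|^r\,\mathrm d\mu_Q,\qquad\|v_2\|\le c\|B\|.\]
H\"older's inequality gives $v_1\le v_r^\theta v_2^{1-\theta}\le t^{\theta-1}v_r+t^\theta v_2$ for every $t>0$. Optimizing in $t$ yields $\|v_1\|\le2^{1/r}\|v_r\|^\theta\|v_2\|^{1-\theta}$, and \eqref{eq:finite} finishes the proof.
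\end{proof}

Band operators clearly have norm continuous orbits, so we obtain the following.

\begin{corollary}\label{cor:fejer}
An operator $B\in\Lc(E)$ lies in $\BDO(E)$ if and only if it is a matrix operator and $\chi\mapsto\tau_\chi(B)$ is norm continuous. In this case $\Phi_{Q_i}(B)\to B$ in norm.
\end{corollary}

\begin{lemma}\label{lem:inverse}
For $B\in\BDO(E)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $B$ is invertible on $E$;
\item $B$ is bounded below on $E_0$ and $BE_0$ is dense in $E_0$;
\item $B$ is invertible in $\BDO(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). If $b$ is finitely supported and $a:=B^{-1}b$, then $B(\psi_ia)=\psi_ib+[B,M_{\psi_i}]a\to b$ by \eqref{eq:comm}. This gives (ii).

Under (ii), $B$ has an inverse $R$ on the admissible space $E_0$, and $\tau_\chi(R)=\tau_\chi(B)^{-1}$ is norm continuous in $\chi$. By Corollary \ref{cor:fejer}, $\Phi_{Q_i}(R)\to R$ on $E_0$. By \eqref{eq:finite}, band-dominated operators have the same norm on $E$ and on $E_0$. So the net converges in $\BDO(E)$, and its limit is inverse to $B$. Finally, (iii) trivially implies (i).
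\end{proof}

We return to the phase space. For $x$ in the open subgroup $\R^{2d}\times K$, the formula $\chi_x(\gamma):=\sigma(x,\lambda(\gamma))$ defines a character of $\Gamma$. Since $K\cong\widehat{H/K}$, the map $x\mapsto\chi_x$ is a homomorphism and a local homeomorphism onto $\widehat\Gamma$.

If $\Xi=\R^{2d}$, we write $\chi(\gamma)=e^{2\pi i\vartheta\cdot\gamma}$ with $\vartheta\in[-\frac12,\frac12]^{2d}$ and put $|\chi|:=\max_k|\vartheta_k|$. We choose the norm on $\Xi$ so that $|x|=|\chi_x|$ for small $x$. The choice of norm does not affect $\varpi$-continuity, because $\|\alpha_{nx}(A)-A\|\le c_n\|\alpha_x(A)-A\|$ for positive integers $n$.

\begin{proposition}\label{prop:C1}
An operator $A$ on $\Co_E(U)$ lies in $\Cc_1^E$ if and only if $\widetilde A\in\BDO(E)$. If $\Xi=\R^{2d}$, then $A$ is $\varpi$-continuous if and only if $\|\tau_\chi(\widetilde A)-\widetilde A\|=O(\varpi(|\chi|))$.
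\end{proposition}

\begin{proof}
Let $x\in\R^{2d}\times K$ and $\chi:=\chi_x$. Then $U_xg_\gamma-\chi(\gamma)g_\gamma=\chi(\gamma)U_{\lambda(\gamma)}(U_xg-g)$. Hence the matrix of $CU_xD-PM_\chi$ is dominated by $h_x(\gamma):=|\ip{U_xg-g}{g_\gamma}|$. Its conjugate transpose is the matrix of $CU_x^{-1}D-M_{\overline\chi}P$. As $C\alpha_{-x}(A)D=(CU_x^{-1}D)\widetilde A(CU_xD)$, it follows that
\[\|C\alpha_{-x}(A)D-\tau_{\overline\chi}(\widetilde A)\|\le c\|h_x\|_r\|A\|.\]
By strong continuity and Proposition \ref{prop:frame}(iii), $\|h_x\|_r\to0$ as $x\to0$. Corollary \ref{cor:fejer} now gives the first claim. If $\Xi=\R^{2d}$, we may take $U_x$ to be the standard time-frequency shift, as phases do not affect $\alpha_x$. Then $\|h_x\|_r=O(|x|)$ because $g\in C_c^\infty$, and the second claim follows from $\varpi(t)\ge t$.
\end{proof}

Following \cite{FH}, let $\BDO^p(\Xi)$ be the norm closure of those operators on $L^p(\Xi)$ that enlarge supports by at most a fixed compact set.

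\begin{corollary}
Let $1<p<\infty$, let $\varphi_0\in\Hc_1$ be a unit vector and put $\Wc:=\Wc_{\varphi_0}$. Then $\Wc^*B\Wc\in\Cc_1^p$ for every $B\in\BDO^p(\Xi)$. Consequently, the inclusion in \cite[Theorem 4.5]{FH} is an equality.
\end{corollary}

\begin{proof}
We may assume that there is a finite set $J$ with $\1_{Z_\gamma}B\1_{Z_\eta}=0$ for $\gamma-\eta\notin J$. Since $C\varphi_0\in\ell^1$, Proposition \ref{prop:frame} shows that $h(\gamma):=\sup_{Z_\gamma}|\Wc g|$ is summable. On $Z_\gamma$ we have $|\Wc g_\eta|\le h(\gamma-\eta)$, so
\[|\ip{B\Wc g_\eta}{\Wc g_\gamma}|\le c\|B\|\sum_{s\in J}\sum_{\eta'\in\Gamma}h(\eta'-\eta)h(\eta'+s-\gamma).\]
The right-hand side is a summable function of $\gamma-\eta$. Now apply Proposition \ref{prop:C1}.
\end{proof}

\section{Properties of limit operators}\label{sec:limit}

Let $\beta\Gamma$ be the space of ultrafilters on $\Gamma$ and $\partial\Gamma:=\beta\Gamma\setminus\Gamma$. For $B\in\BDO(E)$ and $\omega\in\beta\Gamma$, let $B_\omega$ be the entrywise limit of $B_\gamma:=T_{-\gamma}BT_\gamma$ as $\gamma\to\omega$. On band operators, $B\mapsto B_\omega$ is a unital homomorphism, and it is contractive by \eqref{eq:finite}. It therefore extends to a contractive endomorphism of $\BDO(E)$. Approximation by band operators also shows that $\|(B_\gamma-B_\omega)\1_L\|\to0$ for every finite $L$.

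An operator is \emph{Fredholm} if its kernel and cokernel are finite-dimensional. Since the coordinate functionals separate points, this is equivalent to invertibility modulo operators of finite rank, also when $r<1$.

\begin{proposition}\label{prop:necessary}
If $B\in\BDO(E)$ is Fredholm, then $B_\omega$ is invertible for every $\omega\in\partial\Gamma$.
\end{proposition}

\begin{proof}
Let $RB=I-K_1$ and $BR=I-K_2$ with $K_1,K_2$ of finite rank. Let $b$ be finitely supported and put $b_{\gamma,\eta}:=T_\gamma b-T_\eta b$. In what follows we first let $\gamma\to\omega$ and then $\eta\to\omega$. The bounded families $K_jT_\gamma b$ converge along $\omega$, so $K_jb_{\gamma,\eta}\to0$. For fixed $\eta$, the supports of $T_\gamma b$ and $T_\eta b$ are eventually disjoint, so $\|b_{\gamma,\eta}\|\ge\|b\|$. Thus $b_{\gamma,\eta}=RBb_{\gamma,\eta}+K_1b_{\gamma,\eta}$ yields $\|b\|^r\le2\|R\|^r\|B_\omega b\|^r$.

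Next, the sequences $a:=T_{-\gamma}Rb_{\gamma,\eta}$ are uniformly bounded and satisfy
\[B_\omega(\psi_ia)=\psi_ib-\psi_iT_{\eta-\gamma}b-\psi_iT_{-\gamma}K_2b_{\gamma,\eta}+[B_\gamma,M_{\psi_i}]a+(B_\omega-B_\gamma)(\psi_ia).\]
For fixed $i$, the second, third and fifth terms on the right tend to $0$. For large $i$, the first term is close to $b$ and the fourth is uniformly small by \eqref{eq:comm}. So $b$ lies in the closure of $B_\omega E_0$, and Lemma \ref{lem:inverse} applies.
\end{proof}

Let $\sigma\Xi$ be the maximal ideal space of $\BUC(\Xi)$ and $\partial\Xi:=\sigma\Xi\setminus\Xi$. For $A\in\Cc_1^E$ the functions $x\mapsto\ip{\alpha_x(A)g_\eta}{g_\gamma}$ belong to $\BUC(\Xi)$ and so extend continuously to $\sigma\Xi$. The next proposition shows that their values at $x\in\partial\Xi$ are the matrix entries of a unique operator $\alpha_x(A)\in\Cc_1^E$, the \emph{limit operator} at $x$. For $E=\ell^p$, $1<p<\infty$, it has the same matrix as the limit operator of \cite{FH} and hence coincides with it.

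\begin{proposition}\label{prop:transfer}
Let $A\in\Cc_1^E$. For every $x\in\partial\Xi$ the operator $\alpha_x(A)$ exists, and there is an $\omega\in\partial\Gamma$ such that $\alpha_x(A)\oplus I$ is similar to $(\widehat A)_\omega$. Every $\omega\in\partial\Gamma$ arises in this way, and the similarities and their inverses are uniformly bounded.
\end{proposition}

\begin{proof}
Choose a universal net $x_i\to x$ in $\Xi$ and write $-x_i=\lambda(\gamma_i)+z_i$ with $z_i\in Z$. Then $z_i\to z\in\overline Z$ and $\gamma_i\to\omega\in\partial\Gamma$. Also $m'(\gamma_i,\cdot)$ tends pointwise to a unimodular sequence $u$. By Proposition \ref{prop:frame}(ii),
\[\ip{\alpha_{-\lambda(\gamma_i)}(A)g_\eta}{g_\gamma}=\overline{m'(\gamma_i,\gamma)}\,\widetilde A_{\gamma+\gamma_i,\eta+\gamma_i}\,m'(\gamma_i,\eta)\longrightarrow\Psi(\widetilde A)_{\gamma\eta},\]
where $\Psi(B):=M_{\overline u}B_\omega M_u$. Taking $A=I$ gives $\Psi(P)=P$. Hence $A':=D\Psi(\widetilde A)C$ satisfies $\widetilde{A'}=\Psi(\widetilde A)$ and $\widehat{A'}=\Psi(\widehat A)$. It lies in $\Cc_1^E$ by Proposition \ref{prop:C1}, and so does $\alpha_{-z}(A')$ because $CU_z^{\pm1}D\in\BDO(E)$.

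We have $\|\alpha_{x_i}(A)-\alpha_{-z}(\alpha_{-\lambda(\gamma_i)}(A))\|\to0$. Moreover, $\alpha_{-z}$ preserves entrywise convergence of bounded nets, since $CU_zg_\gamma\in\ell^r$. Therefore $\alpha_x(A)=\alpha_{-z}(A')$, which proves the similarity. To obtain a prescribed $\omega$, take $x:=\lim_{\gamma\to\omega}(-\lambda(\gamma))$.
\end{proof}

It thus suffices to study \eqref{F} for band-dominated operators on $E$. If $\Gamma$ is finite, there is nothing to prove, so from now on $\Gamma$ is infinite.

\section{Localization on orbit closures}\label{sec:loc}

Fix $A\in\BDO(E)$. Its non-zero diagonals are indexed by elements of a countably infinite subgroup $\Gamma_0$; if $\Gamma$ is countable, we take $\Gamma_0=\Gamma$. The $\Gamma_0$-translates of these diagonals generate a separable unital $C^*$-subalgebra of $\ell^\infty(\Gamma)$, which we identify with $C(\Omega)$. The \emph{hull} $\Omega$ is a compact metrizable space with an action $\xi\mapsto\xi+\gamma$ of $\Gamma_0$. Restriction of characters gives a continuous equivariant surjection $\kappa\colon\beta\Gamma\to\Omega$.

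Let $\Bc$ consist of all $B\in\BDO(E)$ whose diagonals $b_s$ lie in $C(\Omega)$ and vanish for $s\notin\Gamma_0$. By Corollary \ref{cor:fejer}, the band operators in $\Bc$ are dense in $\Bc$. So $\Bc$ is a closed unital algebra containing $A$.

For $B\in\Bc$, the operator $B_\omega$ commutes with $\1_{\Gamma_0}$. Its restriction to the admissible space $\1_{\Gamma_0}E$ over $\Gamma_0$ depends only on $\xi=\kappa(\omega)$. We denote it by $\pi_\xi(B)$, so that
\[\pi_\xi(B)_{\gamma\eta}=b_{\gamma-\eta}(\xi+\gamma),\qquad\gamma,\eta\in\Gamma_0.\]
Then $\pi_\xi$ is a contractive homomorphism, and $\pi_\xi(A)$ is invertible if $A_\omega$ is. With $F_\xi:=\overline{\xi+\Gamma_0}$ we have
\begin{equation}\label{eq:diag}
\sup_{F_\xi}|b_s|\le\|\pi_\xi(B)\|.
\end{equation}

For open $V\subseteq\Omega$, let $\Pi_V$ be multiplication by the indicator of $\Gamma\cap\kappa^{-1}(V)$. For a closed invariant set $F\subseteq\Omega$ and $B\in\Bc$ put
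\[\|B\|_F:=\inf\{\|B\Pi_V\|:V\supseteq F\text{ open}\}.\]
We say that $A$ is \emph{left invertible on $F$} if $\|S\|_F<1$ for some $S\in I-\Bc A$. Right invertibility is defined with $I-A\Bc$. Both $I-\Bc A$ and $I-A\Bc$ are closed under multiplication.

\begin{lemma}\label{lem:seminorm}
Let $F,F_1,F_2$ be closed invariant sets and $B\in\Bc$.
\begin{enumerate}[(i)]
\item $\|B\|_F=\inf_{V\supseteq F}\|\Pi_VB\|$. Moreover, $\|\cdot\|_F$ is submultiplicative and $\|\cdot\|_F^r$ is subadditive.
\item $\|B\|_{F_1\cup F_2}^r\le\|B\|_{F_1}^r+\|B\|_{F_2}^r$.
\item $\|B\|_F^r\le\sum_s\sup_F|b_s|^r$.
\item If $A$ is left invertible on $F$, then there are $S\in I-\Bc A$ and $\phi\in C(\Omega,[0,1])$ vanishing near $F$ such that $S=SM_\phi$. In particular, $\|S\|_F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a band operator and $V\supseteq F$ open. As $F$ is invariant, every sufficiently small open $V'\supseteq F$ satisfies $B\Pi_{V'}=\Pi_VB\Pi_{V'}$ and $\Pi_{V'}B=\Pi_{V'}B\Pi_V$. This gives (i) for band operators, and the general case follows by density. Part (ii) is clear. Part (iii) is clear for band operators and follows in general by taking Fej\'er means.

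For (iv), let $S_0=I-B_0A$ with $\|S_0\Pi_V\|<1$. Choose $\phi_0\in C(\Omega,[0,1])$ that vanishes near $F$ and equals $1$ outside $V$. Then $R:=(I-S_0M_{1-\phi_0})^{-1}$ exists in $\Bc$, and $S:=I-RB_0A=RS_0M_{\phi_0}$. Any $\phi$ that equals $1$ on $\supp\phi_0$ and vanishes near $F$ will do.
\end{proof}

By (i), every argument for left invertibility has a mirror image for right invertibility, obtained by reversing products. We only write down the former.

\begin{theorem}\label{thm:loc}
If $A$ is left and right invertible on $F_\xi$ for every $\xi\in\kappa(\partial\Gamma)$, then $A$ is Fredholm.
\end{theorem}

\begin{proof}
Let $F_\infty:=\kappa(\partial\Gamma)$. For every open $V\supseteq F_\infty$, the compact set $\kappa^{-1}(\Omega\setminus V)$ is contained in $\Gamma$ and is therefore finite. So if $A$ is left invertible on $F_\infty$, the operator $S$ from Lemma \ref{lem:seminorm}(iv) has finite rank. Together with the mirror statement, this shows that it suffices to prove left invertibility on $F_\infty$.

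Suppose that it fails, and consider the closed invariant subsets of $F_\infty$ on which $A$ is not left invertible. The intersection of a chain of such sets is again such a set, because each of its neighbourhoods contains a member of the chain. By Zorn's lemma there is a minimal one, $F$, and it is not empty.

We claim that $F$ is not the union of two proper closed invariant subsets $F_1,F_2$. Otherwise, minimality and Lemma \ref{lem:seminorm}(iv) provide $S_j\in I-\Bc A$ with $\|S_j\|_{F_j}=0$. Then $\|S_1S_2\|_F=0$ by parts (i) and (ii) of that lemma, a contradiction.

Now let $W\subseteq F$ be non-empty and relatively open. The closed invariant sets $\overline{W+\Gamma_0}$ and $F\setminus(W+\Gamma_0)$ cover $F$, and the second one is proper. So $W+\Gamma_0$ is dense in $F$. Letting $W$ run through a countable base, Baire's theorem yields a point $\xi\in F$ with dense orbit. Thus $F=F_\xi$, contrary to the assumption.
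\end{proof}

It remains to pass from invertibility of $\pi_\xi(A)$ to invertibility on $F_\xi$. The first step works for every $E$.

\begin{lemma}\label{lem:approx}
If $\pi_\xi(A)$ is invertible, then its inverse is a norm limit of operators $\pi_\xi(B)$ with band operators $B\in\Bc$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inverse}, $R:=\pi_\xi(A)^{-1}$ is band-dominated. For $\gamma\in\Gamma_0$ we have $R_\gamma=\pi_{\xi+\gamma}(A)^{-1}$, and hence
\[R_\gamma-R_\eta=R_\gamma\big(\pi_{\xi+\eta}(A)-\pi_{\xi+\gamma}(A)\big)R_\eta.\]
If the distance between $\xi+\gamma_n$ and $\xi+\eta_n$ tends to $0$, the middle factor is bounded and tends to $0$ entrywise. Replace the outer factors by translates of one band operator close to $R$. This causes a uniformly small error and turns each entry of the product into a linear combination of finitely many fixed entries of the middle factor, with bounded coefficients. So $R_{\gamma_n}-R_{\eta_n}\to0$ entrywise.

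Consequently, for each $s\in\Gamma_0$ the function $\xi+\gamma\mapsto(R_\gamma)_{0,-s}=R_{\gamma,\gamma-s}$ is well defined and uniformly continuous on the orbit. By Tietze's theorem it extends to some $b_s\in C(\Omega)$. For finite $Q\subseteq\Gamma_0$ we get $\Phi_Q(R)=\pi_\xi(\sum_s\psi_Q(s)M_{b_s}T_s)$, and Corollary \ref{cor:fejer} finishes the proof.
\end{proof}

\section{Fredholm theory}\label{sec:fredholm}

We keep the notation of Section \ref{sec:loc} and begin with symmetric spaces. Let $F_\xi'$ be the set of all $\zeta\in\Omega$ such that each neighbourhood of $\zeta$ contains $\xi+\gamma$ for infinitely many $\gamma\in\Gamma_0$. This set is closed and invariant, and $F_\xi=F_\xi'\cup(\xi+\Gamma_0)$.

Near $F_\xi'$, every finite piece of an operator $B$ reappears approximately, and infinitely often, in $\pi_\xi(B)$. Symmetry allows us to move any finite number of such pieces into $\pi_\xi(B)$ simultaneously.

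\begin{lemma}\label{lem:transplant}
If $E$ is symmetric, then $\|B\|_{F_\xi'}\le\|\pi_\xi(B)\|$ for all $B\in\Bc$.
\end{lemma}

\begin{proof}
We may assume that $B=\sum_{s\in J}M_{b_s}T_s$ with $J\subseteq\Gamma_0$ finite. Let $\epsilon\in(0,1)$. The group generated by $J$ has the form $\Z^n\times G'$ with $G'$ finite. Let $Q:=\{1,\dots,\ell\}^n\times G'$, with $\ell$ so large that $Q^\circ:=\{y\in Q:y-J\subseteq Q\}$ satisfies $|Q^\circ|\ge(1-\epsilon)|Q|$. Choose an $\ell\Z^n$-invariant set $\Theta\subseteq\Gamma$ such that the tiles $t+Q$, $t\in\Theta$, partition $\Gamma$. Each point of $\Gamma$ lies in $G_q:=q+\Theta+Q^\circ$ for exactly $|Q^\circ|$ values of $q\in Q$.

Let $W$ be the set of all $\zeta\in\Omega$ for which some $\zeta'\in F_\xi'$ satisfies $|b_s(\zeta+y)-b_s(\zeta'+y)|<\epsilon$ for all $s\in J$ and $y\in Q$. Then $V:=\bigcap_{y\in Q}(W+y)$ is an open neighbourhood of $F_\xi'$. Let $a$ be finitely supported with $a=\Pi_Va$. Since $(1-\epsilon)|Ba|^r\le|Q|^{-1}\sum_q|\1_{G_q}Ba|^r$, condition (E3) gives a $q\in Q$ with
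\[(1-\epsilon)\|Ba\|^r\le\|\1_{G_q}Ba\|^r.\]

Let $t_1+Q,\dots,t_k+Q$ be the tiles with $t_j\in q+\Theta$ that meet $\supp a$. Then $\kappa(t_j)\in W$. By the definition of $F_\xi'$, for each $j$ there are infinitely many $x_j\in\Gamma_0$ with
\[|b_s(t_j+y)-b_s(\xi+x_j+y)|<\epsilon,\qquad s\in J,\ y\in Q.\]
We can therefore choose them so that the sets $x_j+Q$ are pairwise disjoint. Define $a'(x_j+y):=a(t_j+y)$ for $y\in Q$, and $a':=0$ elsewhere. By symmetry, $\|a'\|=\|a\|$. The sequence $\1_{G_q}Ba$ is supported in $\bigcup_j(t_j+Q^\circ)$, and for $y\in Q^\circ$ we have
\[|(Ba)(t_j+y)|\le|(\pi_\xi(B)a')(x_j+y)|+\epsilon\sum_{s\in J}|a'(x_j+y-s)|.\]
Using symmetry again, $\|\1_{G_q}Ba\|^r\le(\|\pi_\xi(B)\|^r+|J|\epsilon^r)\|a\|^r$. By \eqref{eq:finite},
\[(1-\epsilon)\|B\Pi_V\|^r\le\|\pi_\xi(B)\|^r+|J|\epsilon^r,\]
and $\epsilon$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop:sym}
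If $E$ is symmetric and $\pi_\xi(A)$ is invertible, then $A$ is left and right invertible on $F_\xi$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:approx} and \ref{lem:transplant}, $A$ is left invertible on $F_\xi'$. Let $S=SM_\phi$ be as in Lemma \ref{lem:seminorm}(iv), with $\phi$ vanishing near $F_\xi'$. By compactness of $\supp\phi$, the set $L:=\{\gamma\in\Gamma_0:\phi(\xi+\gamma)\ne0\}$ is finite.

Given $\epsilon>0$, Lemma \ref{lem:approx} provides $S'\in I-\Bc A$ with $\|\pi_\xi(S')\|<\epsilon$. The diagonals of $X:=M_\phi S'SM_\phi$ vanish on $F_\xi$, except for those with index in $L-L$. Lemma \ref{lem:seminorm}(iii) and \eqref{eq:diag} thus give $\|X\|_{F_\xi}\le|L|^{2/r}\epsilon\|S\|$. Hence $SS'S=SX$ is an element of $I-\Bc A$ with
\[\|SS'S\|_{F_\xi}\le|L|^{2/r}\epsilon\|S\|^2,\]
which is less than $1$ for small $\epsilon$.
\end{proof}

Without symmetry we only have Lemma \ref{lem:seminorm}(iii), which loses a power of the band-width. This loss can be absorbed by repeated squaring, in the spirit of Brandenburg's trick \cite{Brandenburg}. Put $u(s):=\log(1/\varpi(e^{-s}))$. This function is non-decreasing and $\mathcal I(\varpi)=\int_{\log2}^\infty u(s)s^{-2}\,\mathrm ds$. So for every $\delta>0$,
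\begin{equation}\label{eq:condense}
\mathcal I(\varpi)<\infty\quad\Longleftrightarrow\quad\sum_j2^{-j}u(\delta2^j)<\infty.
\end{equation}

\begin{proposition}\label{prop:reg}
Let $\Gamma=\Z^n$ and $\|\tau_\chi(A)-A\|=O(\varpi(|\chi|))$ with $\mathcal I(\varpi)=\infty$. If $\pi_\xi(A)$ is invertible, then $A$ is left and right invertible on $F:=F_\xi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx} there is a band operator $B\in\Bc$ such that $S:=I-BA$ satisfies $\|\pi_\xi(S)\|\le e^{-1}$. Since $\varpi(t)\ge t$, we have $\|\tau_\chi(S)-S\|\le c\varpi(|\chi|)$. Put $S_j:=S^{2^j}$ and $p_j:=\|S_j\|_F$, and suppose for a contradiction that $p_j\ge1$ for all $j$. All constants below are independent of $j$.

The map $\tau_\chi$ preserves $\|\cdot\|_F$, and $\tau_\chi(X^2)-X^2=\tau_\chi(X)(\tau_\chi(X)-X)+(\tau_\chi(X)-X)X$. By induction,
\begin{equation}\label{eq:leibniz}
\|\tau_\chi(S_j)-S_j\|_F\le c\,2^{j/r}p_0\cdots p_{j-1}\,\varpi(|\chi|).
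\end{equation}
Lemma \ref{lem:fejer} remains true with $\|\cdot\|_F$ in place of $\|\cdot\|$. To see this, apply it to $S_j\Pi_V$ and let $V$ decrease to $F$; the integrands converge uniformly by Dini's theorem.

Let $\delta:=r/(4n)$, $\ell:=\lceil e^{2\delta2^j}\rceil$ and $Q:=\{1,\dots,\ell\}^n$. The usual bound for the Fej\'er kernel gives $\mu_Q\{|\chi|>\ell^{-1/2}\}\le n\ell^{-1/2}$, whence
\[\int\varpi(|\chi|)^r\,\mathrm d\mu_Q\le(n+1)\varpi(\ell^{-1/2})^r\le(n+1)e^{-ru(\delta2^j)}.\]
On the other hand, Lemma \ref{lem:seminorm}(iii) and \eqref{eq:diag} show that for large $j$
\[\|\Phi_Q(S_j)\|_F^r\le(2\ell)^ne^{-r2^j}\le\tfrac12\le\tfrac12p_j^r.\]
Together with \eqref{eq:leibniz} and Lemma \ref{lem:fejer}, this yields
\[p_j\le2^{1/r}\|S_j-\Phi_Q(S_j)\|_F\le c\,p_j^{1-\theta}\big(2^{j/r}p_0\cdots p_{j-1}e^{-u(\delta2^j)}\big)^\theta.\]
In terms of $s_j:=\log(p_0\cdots p_{j-1})\ge0$, we obtain $s_{j+1}\le2s_j+cj-u(\delta2^j)$ for large $j$. Dividing by $2^{j+1}$ and summing gives $\sum_j2^{-j}u(\delta2^j)<\infty$, which contradicts \eqref{eq:condense}.
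\end{proof}

Combining Propositions \ref{prop:necessary}, \ref{prop:sym} and \ref{prop:reg} with Theorem \ref{thm:loc}, we arrive at the criterion on sequence spaces.

\begin{theorem}\label{thm:discrete}
Let $E$ be an admissible space over a discrete abelian group $\Gamma$ and $A\in\BDO(E)$. Assume that $E$ is symmetric, or that $\Gamma=\Z^n$ and $\|\tau_\chi(A)-A\|=O(\varpi(|\chi|))$ with $\mathcal I(\varpi)=\infty$. Then $A$ is Fredholm if and only if $A_\omega$ is invertible for every $\omega\in\partial\Gamma$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}(a)]
Let $A\in\Cc_1^E$. Proposition \ref{prop:C1}, applied to $A$ and to $I$, shows that $\widehat A$ satisfies the hypotheses of Theorem \ref{thm:discrete}. Since $\widehat A$ is similar to $A\oplus I$, Proposition \ref{prop:transfer} turns the conclusion into \eqref{F}. The formula for the essential spectrum follows by applying \eqref{F} to $A-zI$.
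\end{proof}

\begin{remark}\label{rem:lorentz}
In the setting of Theorem \ref{thm:A}, the essential norm need not be comparable to the supremum of the norms of the limit operators, in contrast to \cite[Theorem 5.3]{FH}. Consider the Lorentz space over $\Z$ with first index $p$ and second index $s<p$. Let $B$ be a direct sum of rank-one blocks $\delta_x\mapsto2^{-j/p}\1_{x+\{1,\dots,2^j\}}$, $1\le j\le n$, each repeated infinitely often, with gaps tending to infinity. Every limit operator is zero or a single block, so its norm is bounded independently of $n$. But a sum of $n$ unit vectors, one for each type of block, has norm $\asymp n^{1/p}$, while its image has norm $\asymp n^{1/s}$. There are infinitely many such sums with disjoint supports, so the essential norm is at least $cn^{1/s-1/p}$.
\end{remark}

\section{Mixed norms}\label{sec:mixed}

Let $\Xi=G\times\widehat G$, and write $G=\R^d\times G_0$ with a compact open subgroup $K_0\subseteq G_0$. In Lemma \ref{lem:structure} we may take $K=K_0\times K_0^\perp$, where $K_0^\perp\subseteq\widehat{G_0}$. Then
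\[\Gamma=\Gamma_1\times\Gamma_2,\qquad\Gamma_1=\Z^d\times G_0/K_0,\qquad\Gamma_2=\Z^d\times\widehat{G_0}/K_0^\perp.\]
The group $\Gamma_1$ is finite exactly when $G$ is compact, and $\Gamma_2$ is finite exactly when $G$ is discrete. The space $\ell^{p,q}$ is defined by
\[\|a\|:=\Big(\sum_{y\in\Gamma_2}\Big(\sum_{x\in\Gamma_1}|a(x,y)|^p\Big)^{q/p}\Big)^{1/q},\]
with the usual changes for infinite exponents. It is admissible with $r=\min(1,p,q)$. The modulation space is $M^{p,q}(G):=\Co_{\ell^{p,q}}(U)$, which is its usual description by Gabor coefficients \cite{Gro,GS,BC}. We call the sets $\Gamma_1\times\{y\}$ \emph{rows} and the sets $\{x\}\times\Gamma_2$ \emph{columns}.

Assume that $\Gamma_1$ and $\Gamma_2$ are infinite. Let $\Lambda_j\subseteq\Gamma_j$ be the infinite subgroup on which all $\Z^d$-coordinates are even, and put $\Lambda:=\Lambda_1\times\Lambda_2$. The support of $g$ and the identity $\sum_k|g(\cdot-k)|^2=2^{-d}$ show that the $g_\gamma$, $\gamma\in\Lambda$, are orthogonal. Thus
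\begin{equation}\label{eq:orth}
\1_\Lambda P\1_\Lambda=2^{-d}\1_\Lambda.
\end{equation}

The counterexample consists of weighted shifts in widely separated columns. A limit operator sees only one of them, but together they merge rows along a binary tree, and each step changes the mixed norm by the factor $2^{|1/p-1/q|}$. The weights are arranged as in Kakutani's weighted shift (see \cite{Rickart}), and the tree is stored in the van Emde Boas layout (see \cite{Prokop}).

Let $\Tc_n$ be the tree of binary words of length less than $2^n$. For a non-empty word $v$, let $v^-$ be $v$ without its last letter, and let $\nu(v)$ be the $2$-adic valuation of the length of $v$.

\begin{lemma}\label{lem:layout}
In every infinite abelian group there are finite sets $J_0,J_1,\dots$ and injective maps $\iota_n$ from $\Tc_n$ into the group such that $\iota_n(v)-\iota_n(v^-)\in J_{\nu(v)}$ for all $n$ and all non-empty $v\in\Tc_n$. In $\Z$ one can take $J_k=\{s:|s|\le2^{2^{k+1}}\}$.
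\end{lemma}

\begin{proof}
The tree $\Tc_0$ is a single point. The tree $\Tc_{n+1}$ is the disjoint union of $\Tc_n$ and the copies $w\Tc_n$, where $w$ runs through the words of length $2^n$. Define $\iota_{n+1}$ on these pieces by translates of $\iota_n$ with disjoint ranges. Edges inside the pieces keep their displacement and their value of $\nu$. The remaining edges have $\nu=n$, and we let $J_n$ contain their displacements. In $\Z$ we place the pieces consecutively, so that the range of $\iota_{n+1}$ is an interval with $2^{2^{n+1}}-1$ points.
\end{proof}

\begin{proposition}\label{prop:counter}
Let $p\ne q$ and $\Delta:=2^{|1/p-1/q|}$. Let $J_k\subseteq\Lambda_2$ be as in Lemma \ref{lem:layout}, and let $w_k\in(0,1]$ satisfy
\[\sum_kw_k^r<\infty,\qquad\rho:=\prod_{k\ge0}w_k^{2^{-k-1}}>0.\]
Then there is an $N=\1_\Lambda N\1_\Lambda\in\BDO(\ell^{p,q})$ with the following properties.
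\begin{enumerate}[(i)]
\item $\|\tau_\chi(N)-N\|^r\le2\sum_kw_k^r\max_{s\in J_k}|\chi(0,s)-1|^r$ for all $\chi\in\widehat\Gamma$.
\item If $0<|z|<\Delta\rho$, then $zI-N$ is not Fredholm.
\item If $|z|>\rho$, then the operators $zI-N_\omega$, $\omega\in\partial\Gamma$, have uniformly bounded inverses.
\end{enumerate}
\end{proposition}

\begin{proof}
After translating the maps $\iota_n$, we may assume that their ranges in $\Lambda_2$ are pairwise disjoint. Assign to every leaf $e$ of every tree $\Tc_n$, $n\ge1$, its own point $x_e\in\Lambda_1$. Choosing these points one after another, we can arrange that each non-zero element of $\Gamma_1$ is a difference $x_e-x_{e'}$ for only finitely many pairs.

If $p<q$, put
\[N\delta_{(x_e,\iota_n(v))}:=w_{\nu(v)}\,\delta_{(x_e,\iota_n(v^-))}\]
for every leaf $e$ of $\Tc_n$ and every non-empty prefix $v$ of $e$. All other matrix entries are zero. If $p>q$, take the transposed matrix. In both cases $N$ acts in the column of $x_e$ as a weighted shift along the path between $e$ and the root.

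(i) Let $N_k$ collect the entries with $\nu(v)=k$. It is a band operator. Split it into two parts according to the last letter of $v$. Each part is a multiplication operator followed by an injective relabelling of rows, so its norm is at most its largest entry in modulus. Hence $\|N_k\|^r\le2w_k^r$ and $N=\sum_kN_k\in\BDO(\ell^{p,q})$. The same argument applied to $\tau_\chi(N_k)-N_k$ gives (i).

(ii) Let $h:=2^n-1$ be the height of $\Tc_n$, and let $a$ be the sum of the unit vectors at the starting points of its $2^h$ paths. The leaves lie in distinct rows, while all copies of the root lie in one row. The product of the weights along a path is $\prod_{k<n}w_k^{2^{n-k-1}}\ge\rho^{h+1}$. In both cases we therefore have
\[\|N^ha\|\ge\rho^{h+1}\Delta^h\|a\|,\qquad N^{h+1}a=0.\]
The terms of $b_n:=\sum_{t=0}^hz^{-t}N^ta$ have disjoint supports, and $(zI-N)b_n=za$. Thus
\[\frac{\|(zI-N)b_n\|}{\|b_n\|}\le\frac{|z|}\rho\Big(\frac{|z|}{\Delta\rho}\Big)^h\longrightarrow0\quad\text{as }n\to\infty.\]
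If $zI-N$ were invertible modulo finite rank operators, then $b_n/\|b_n\|$ would have a convergent subsequence. This is impossible, as the $b_n$ have disjoint supports.

(iii) The operator $N^t$ preserves columns and has only finitely many non-zero entries within each. By the choice of the $x_e$, all non-zero entries of $N_\omega^t=(N^t)_\omega$ therefore act within a single column, on which the norm is that of $\ell^q$. Like $N^t$, the operator $N_\omega^t$ is a multiplication operator followed by an injective partial map of the coordinates. So its norm is at most the supremum of the entries of $N^t$. Among $t$ consecutive positive integers, at least $\lfloor t/2^{k+1}\rfloor$ have valuation $k$. Hence, for every $\ell$,
\[\sup_{\omega\in\partial\Gamma}\|N_\omega^t\|\le\prod_{k\le\ell}w_k^{\lfloor t/2^{k+1}\rfloor}.\]
Taking $t$-th roots and letting first $t$ and then $\ell$ tend to infinity, we find $\limsup_t\sup_\omega\|N_\omega^t\|^{1/t}\le\rho$. The Neumann series gives (iii).
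\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $p=q$, or if $\Gamma_1$ or $\Gamma_2$ is finite, then $\ell^{p,q}$ equals $\ell^p$ or $\ell^q$ with an equivalent norm, and Theorem \ref{thm:A} applies.

Otherwise take $N$ from Proposition \ref{prop:counter}, for instance with $w_k=2^{-k}$. Fix $z$ with $\rho<z<\Delta\rho$ and put
\[A:=I-2^dz^{-1}DNC.\]
By Proposition \ref{prop:C1}, $A$ belongs to $\Cc_1$. With $X:=2^dz^{-1}PN$ and $Y:=\1_\Lambda P$ we have $\widehat A=I-XY$, and $YX=z^{-1}N$ by \eqref{eq:orth}. In any unital ring, $1-xy$ is invertible if and only if $1-yx$ is, and then $(1-xy)^{-1}=1+x(1-yx)^{-1}y$. Applied modulo finite rank operators, this shows that $\widehat A$, and hence $A$, is not Fredholm. Applied to $X_\omega$ and $Y_\omega$, it shows that the operators $(\widehat A)_\omega$ have uniformly bounded inverses. By Proposition \ref{prop:transfer}, so do the $\alpha_x(A)$, $x\in\partial\Xi$.
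\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
We repeat the construction for $G=\R^d$. Apply Lemma \ref{lem:layout} in a copy of $2\Z$ along a coordinate axis of $\Lambda_2$. The elements of $J_k$ then have length at most $\ell_k:=2\cdot2^{2^{k+1}}$. Put
\[w_k:=2^{-k}\varpi(\ell_k^{-2}).\]
Since $\mathcal I(\varpi)<\infty$, \eqref{eq:condense} gives $\rho>0$. Moreover, $u(s)/s\le\int_s^\infty u(t)t^{-2}\,\mathrm dt\to0$ as $s\to\infty$, so that $t^{1/2}\le c\varpi(t)$.

If $|\chi|\ge\ell_k^{-2}$, then $w_k\le2^{-k}\varpi(|\chi|)$. If $|\chi|<\ell_k^{-2}$, then for $s\in J_k$
\[w_k|\chi(0,s)-1|\le2^{-k}\,2\pi\ell_k|\chi|\le2^{-k}\,2\pi|\chi|^{1/2}\le c\,2^{-k}\varpi(|\chi|).\]
Proposition \ref{prop:counter}(i) now shows that $\|\tau_\chi(N)-N\|=O(\varpi(|\chi|))$. The same bound holds for $P=\widetilde I$ by Proposition \ref{prop:C1}, and hence for $\widetilde A=P-2^dz^{-1}PNP$. So the operator $A$ from the previous proof is $\varpi$-continuous.
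\end{proof}

\end{document}
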